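\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\Ad{\operatorname{Ad}}
\def\Tr{\operatorname{Tr}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\diag{\operatorname{diag}}
\def\id{\operatorname{id}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\TT{\mathcal{T}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\RR{\mathcal{R}}
\def\tG{\widetilde G}
\def\tX{\widetilde X}
\def\tM{\widetilde M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
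\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity for semigroup $C^*$-algebras]{Rigidity for semigroup $C^*$-algebras of algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider algebraic dynamical systems given by monoids $P$ of integer matrices that are commutative modulo units and whose units are Zariski dense in a semisimple group. Under natural hypotheses we prove that the reduced semigroup $C^*$-algebra of $\Z^n\rtimes P$ determines $n$, and determines $P$ up to conjugacy in $\GL_n(\Z)$. No Cartan subalgebra or gauge action is assumed to be preserved. The main step shows that the $C^*$-algebra remembers a type III factor attached to its boundary. We also classify the one-dimensional systems, which answers a question of Brownlowe, Larsen and Stammeier.
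\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent A basic question about any construction of $C^*$-algebras from dynamical systems is how much of the system can be read off from the algebra. For injective group endomorphisms, the known answers suggest that little survives. The simple $C^*$-algebras studied by Hirshberg \cite{Hir}, Cuntz and Vershik \cite{CV} and Stammeier \cite{Sta} are typically UCT Kirchberg algebras, so they retain only $K$-theory. Li and L\"uck \cite{LL} even showed that all rings of algebraic integers have the same ring $C^*$-algebra.

Brownlowe, Larsen and Stammeier \cite{BLS} introduced algebraic dynamical systems $(G,P,\theta)$ as a framework for actions by injective endomorphisms, and identified the associated Toeplitz type algebra $\mathcal A[G,P,\theta]$ with the semigroup $C^*$-algebra of $G\rtimes_\theta P$. They showed that in many cases its $K$-theory depends only on the group of units. Their paper closes with four systems on $\Z$ that have the same $K$-theory, and asks for finer invariants to decide how the four algebras are related.

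Work since then has gone in two directions. The first extracts information from ideals and their $K$-theory. In this way Li \cite{Li} recovered the zeta function of a number field from the $C^*$-algebra of its $ax+b$-semigroup, given the number of roots of unity, and Eilers, Li and Ruiz \cite{ELR} classified the $C^*$-algebras of right-angled Artin monoids. The second direction assumes more structure. Bruce and Li \cite{BL} proved rigidity for the groupoids of many algebraic actions, among them actions obtained by adjoining scalars to subgroups of $\SL_n(\Z)$. In $C^*$-algebraic terms, their results concern isomorphisms of boundary quotients that preserve the canonical Cartan subalgebras, and their general conclusions hold after tensoring with $\Q$.

In this paper we show that, for a large class of systems, the semigroup $C^*$-algebra alone is a complete invariant. We consider monoids $P$ of integer matrices that are generated by their unit group $\Gamma$ and finitely many independent exact endomorphisms of $\Z^n$, which normalise $\Gamma$ and commute modulo $\Gamma$. We assume that $\Gamma$ is finitely generated and that the identity component of its Zariski closure is semisimple, without compact factors and without nonzero fixed vectors. Our main result, Theorem~\ref{thm:main}, says that for two such monoids
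\[
C^*_r(\Z^n\rtimes P)\cong C^*_r(\Z^{n'}\rtimes P')
\iff n=n'\text{ and } APA^{-1}=P'\text{ for some }A\in\GL_n(\Z).
\]
The same holds for stable isomorphism. The group $\Gamma$ need not be a lattice or have property~(T); any finitely generated Zariski dense subgroup of $\SL_n(\Z)$, $n\geq2$, will do. The theorem also holds for $n=1$, by a much easier argument, and this settles the question from \cite{BLS}. We know of no earlier theorem that recovers a class of algebraic dynamical systems on $\Z^n$ up to conjugacy from the $C^*$-algebras alone.

The proof passes through von Neumann algebras and has three parts.
\begin{itemize}[leftmargin=1cm]
\item[(1)] We identify intrinsically an ideal of $C^*_r(\Z^n\rtimes P)$ and a trace on it, using the measure classification of Benoist and Quint \cite{BQ}. It follows that isomorphisms extend to the weak closures in the regular representations.
\item[(2)] For an injective endomorphism of finite index of any countable group, the boundary quotient has a KMS state and generates a von Neumann algebra $M$ in its GNS representation. We show that, under a spectral gap assumption, an isomorphism as in (1) induces an isomorphism of the algebras $M$, although it need not respect the time evolutions. This is Theorem~\ref{thm:boundary}, and it is the main new ingredient.
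\item[(3)] For our systems $M$ is a type III factor. We describe all isomorphisms between these factors, using theorems of Connes \cite{Con}, of Boutonnet, Ioana and Peterson \cite{BIP}, and of Ioana \cite{Ioa}. This gives a conjugacy over $\Q$. Relative property~(T) carries it from the boundary back to the ideal, where it is forced to be integral.
\end{itemize}

Several of our devices have precedents. Uniqueness of a trace is the usual way to derive $C^*$-rigidity of groups from $W^*$-rigidity, see for instance \cite{CI}. The analysis of ideals follows the pattern of \cite{EL,Li}. The two-sided approximation by completely positive maps in (2) is modelled on Hamana's proof that injective envelopes are unique \cite{Ham}.

Section~\ref{sec:systems} introduces our systems and states the main theorem. Parts (1) and (2) occupy Sections~\ref{sec:ideals} and~\ref{sec:boundary}. The factors are classified in Section~\ref{sec:factors}, and the proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains examples.

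\section{\texorpdfstring{Toral systems and their $C^*$-algebras}{Toral systems and their C*-algebras}}\label{sec:systems}

\noindent Recall from \cite{BLS} that an algebraic dynamical system is an action $\theta$ of a right LCM monoid $P$ by injective endomorphisms of a group $G$ such that $\theta_p(G)\cap\theta_q(G)=\theta_r(G)$ whenever $pP\cap qP=rP$. For a left cancellative monoid $S$, the algebra $C^*_r(S)$ is generated by the isometries $V_s$ of left multiplication on $\ell^2(S)$. We write $W^*(H)$ for the von Neumann algebra of a group $H$, $1_E$ for the indicator function of a set $E$, and $\varepsilon_1,\dots,\varepsilon_k$ for the generators of $\N^k$. Unital completely positive is abbreviated to ucp.

\begin{definition}\label{def:toral}
A \emph{toral system} of dimension $n\geq1$ and finite rank $k\geq 1$ is a monoid $P\subset M_n(\Z)\cap\GL_n(\Q)$, acting on $G=\Z^n$, such that
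\begin{enumerate}
\item[(T1)] $\Gamma:=P\cap\GL_n(\Z)$ is a group, $p\Gamma=\Gamma p$ for all $p\in P$, and there is a surjective homomorphism $d:P\to\N^k$ whose fibres are the cosets of $\Gamma$;
\item[(T2)] $pG\cap qG=rG$ whenever $d(r)=d(p)\vee d(q)$; and
\item[(T3)] $\bigcap_{i\geq0}p^iG=\{0\}$ for all $p\in P\setminus\Gamma$.
\end{enumerate}
\end{definition}

\noindent By (T1) we have $P^*=\Gamma$ and $pP=\{q\mid d(q)\geq d(p)\}$. So $P$ is right LCM, and (T2) says that its action is an algebraic dynamical system. Condition (T3) is exactness in the sense of \cite{CV}. It is automatic if $\Gamma$ acts irreducibly on $\Q^n$, since the intersection is a $\Gamma$-invariant subgroup of infinite index. The \emph{faces} $P_j=d^{-1}(\N\varepsilon_j)$ are toral systems of rank one, and together they generate $P$.

\begin{definition}\label{def:semisimple}
Let $\mathsf H$ be the identity component, as a Lie group, of the Zariski closure of $\Gamma$ in $\GL_n(\R)$. We call $P$ \emph{semisimple} if $\Gamma$ is finitely generated, $\mathsf H$ is semisimple without compact factors, and $\mathsf H$ fixes no nonzero vector of $\R^n$.
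\end{definition}

\noindent We can now state the main result.

\begin{thm}\label{thm:main}
Let $P$ and $P'$ be toral systems of dimensions $n$ and $n'$, each of which is semisimple or one-dimensional. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $C^*_r(\Z^n\rtimes P)$ and $C^*_r(\Z^{n'}\rtimes P')$ are isomorphic;
\item $C^*_r(\Z^n\rtimes P)$ and $C^*_r(\Z^{n'}\rtimes P')$ are stably isomorphic;
\item $n=n'$, and $APA^{-1}=P'$ for some $A\in\GL_n(\Z)$.
\end{enumerate}
\end{thm}

\noindent Only (b)$\Rightarrow$(c) needs proof. Objects attached to $P'$ will always carry a prime.

\begin{notation}
Put $S=G\rtimes P$, $H=S^*=G\rtimes\Gamma$ and $\TT=C^*_r(S)$. Let $\Lambda=P^{-1}P$ be the group generated by $P$, let $\tG=\bigcup_{p\in P}p^{-1}G$, and let $L=\tG\rtimes\Lambda$, a group of affine maps of $\Q^n$. The map $d$ extends to a homomorphism $L\to\Z^k$ with kernel $L_0=\tG\rtimes\Gamma$. For the faces we write $S_j=G\rtimes P_j$ and $\TT_j=C^*_r(S_j)$.
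\end{notation}

\noindent Suppose $p,q\in P$ satisfy $qG\subset pG$, and choose $q_1\in P$ with $d(qq_1)=d(p)\vee d(q)$. Then $qG=qq_1G$ by (T2), so $q_1\in\Gamma$ and $q\in pP$. It follows that
\[
S=\{l\in L\mid lG\subset G\}.
\]
We may therefore identify $Y:=L/H$ with the set of subsets $lG$ of $\Q^n$, which we call \emph{cells}. The degree of $lG$ is $d(l)$. By (T2), the intersection of two cells is empty or a cell. Let $T_B$ be the set of cells contained in the cell $B$, and put $T=T_G=S/H$. The closed span $\DD$ of the functions $1_{T_B}$ is an $L$-invariant $C^*$-subalgebra of $\ell^\infty(Y)\subset\ell^\infty(L)$. We represent $\DD\rtimes_rL$ and the von Neumann crossed product $\ell^\infty(Y)\rtimes L$ faithfully on $\ell^2(L)$, with canonical unitaries $u_l$. Then $1_T$ is the projection onto $\ell^2(S)$ and $V_s=u_s1_T$. Put
\[
\NN=1_T\bigl(\ell^\infty(Y)\rtimes L\bigr)1_T,
\]
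and let $e$ and $e_j$ be the projections onto $\ell^2(H)$ and $\ell^2(S_j)$.

\begin{lemma}\label{lem:picture}
We have $\TT=1_T(\DD\rtimes_rL)1_T$. The projections $e$ and $e_j$ lie in $\TT$, with $e\TT e=C^*_r(H)$ and $e_j\TT e_j=\TT_j$. The projections $1$ and $e_j$ are properly infinite. The ideal $I$ generated by $e$ is $1_T(c_0(Y)\rtimes_rL)1_T$, and
\[
(I\subset\NN)\cong\bigl(\KK(\ell^2T)\otimes C^*_r(H)\subset B(\ell^2T)\mathbin{\overline\otimes}W^*(H)\bigr).
\]
\end{lemma}

\begin{proof}
The operator $1_T1_{T_B}u_l1_T$ is zero or equals $1_{T_C}u_l$, where $C=G\cap B\cap lG$. In the latter case write $C=sG$. Then $s$ and $t=l^{-1}s$ lie in $S$, and $1_{T_C}u_l=V_sV_t^*$. This proves the first claim.

Let $r_j$ be the sum of the $1_{T_B}$ over the finitely many $B\in T$ of degree $\varepsilon_j$. Then $e=\prod_j(1-r_j)$ and $e_j=\prod_{i\neq j}(1-r_i)$. The operator $e_jV_s$ equals $V_se_j$ for $s\in S_j$ and vanishes otherwise. This identifies $e_j\TT e_j$, and $e\TT e$ is treated in the same way. Two cells of degree $\varepsilon_j$ give isometries with orthogonal ranges, both in $\TT$ and in $\TT_j$. Finally, as $s,t$ run through a transversal for $S/H$, the operators $V_seV_t^*$ form matrix units whose diagonal sums strongly to $1$. This gives the remaining claims.
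\end{proof}

\noindent We denote by $I_j$ the ideal of $\TT$ generated by $e_j$, and by $\Tr$ the canonical trace on $\NN$.

\section{Ideals and traces}\label{sec:ideals}

\noindent The aim of this section is to show that the ideals $I$ and $I_j$, and the inclusion $\TT\subset\NN$, depend only on the $C^*$-algebra $\TT$.

\begin{prop}\label{prop:ideals}
Let $P$ be a toral system. Then $I$ is the largest ideal $J$ of $\TT$ such that $J\otimes\KK$ contains no infinite projection. The ideals $I_1,\dots,I_k$ are distinct, and they are precisely the minimal ones among the ideals not contained in $I$.
\end{prop}

\begin{proof}
All projections in $I\otimes\KK$ are finite, because $C^*_r(H)$ has a faithful trace, whereas $e_j$ is infinite. For $i\neq j$, the functions in $\DD$ that tend to zero as $d(B)_i\to\infty$ form an $L$-invariant ideal which contains $e_j$ but not $e_i$. Hence $I_i\not\subset I_j$. It remains to show that every ideal $J\not\subset I$ contains some $e_j$.

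Let $x\in J\setminus I$ be positive and let $E$ be the expectation onto $\DD$. The linear group $L$ is exact \cite{GHW}, so $x$ has nonzero image in $(\DD/c_0(Y))\rtimes_rL$, and $E(x)\notin c_0(Y)$. After scaling, $E(x)(B)>3$ for infinitely many $B\in T$. Choose a finite sum $y=\sum_{l\in F}a_lu_l\in\TT$ with $\|x-y\|<1$, such that $a_1$ is a linear combination of functions $1_{T_C}$ with $d(C)\leq(m,\dots,m)$. Only finitely many cells in $T$ have a given degree. So there are $B\in T$ and $j$ with $d(B)_j\geq m$ and $\operatorname{Re}a_1(B)>2$.

For a cell $C$, let $T^j_C$ consist of the cells in $T_C$ with degree in $d(C)+\N\varepsilon_j$. As $d(B)_j\geq m$, the function $a_1$ is constant on $T_B^j$. Since $B$ is not covered by finitely many proper affine subspaces, there is $g\in B$ with $lg\neq g$ for all $l\in F\setminus\{1\}$. Let $C_i$ be the cell of degree $d(B)+i\varepsilon_j$ that contains $g$. If $lT^j_{C_i}$ meets $T^j_{C_i}$, then $d(l)\in\Z\varepsilon_j$ and the cells $lC_i$ and $C_i$ are nested, so $lg\in C_i$ or $l^{-1}g\in C_i$. By (T3) we have $\bigcap_iC_i=\{g\}$. So for large $i$ this happens for no $l\in F\setminus\{1\}$, and the indicator function $z$ of $T^j_{C_i}$ satisfies $zyz=a_1(B)z$. Thus $zxz\geq z$. Now $z=V_se_jV_s^*$, where $C_i=sG$. Hence $z\in J$ and $e_j\in J$.
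\end{proof}

\noindent Next we collect the consequences of semisimplicity. The pair $(H,G)$ has \emph{relative property~(T)} if every unitary representation of $H$ with almost invariant vectors has a nonzero $G$-invariant vector. Following \cite{BIP}, a group $H$ is \emph{properly proximal} if there are finitely many compact $H$-spaces $K_i$ without invariant probability measures, and diffuse probability measures $\eta_i$ on $K_i$, with the following property: for every free ultrafilter $\omega$ on $H$ there is an $i$ such that $\lim_{h\to\omega}(hh_1\eta_i-h\eta_i)=0$ weak$^*$ for all $h_1\in H$.

\begin{lemma}\label{lem:semisimple}
Let $P$ be a semisimple toral system.
\begin{enumerate}[\upshape(a)]
\item $\Gamma$ preserves no probability measure on the projective space of $\R^n$. In particular, nonzero vectors have infinite orbits, finite index subgroups of $\Gamma$ act ergodically on $\widehat G=\T^n$, and $W^*(H)$ is a factor.
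\item $(H,G)$ has relative property \textup{(T)}.
\item $H$ is properly proximal.
\item The canonical trace is the only faithful extremal tracial state on $C^*_r(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Furstenberg's argument. The stabiliser of a probability measure on real projective space is algebraic \cite[Theorem 3.2.4]{Zim}, so a $\Gamma$-invariant measure is $\mathsf H$-invariant. By Poincar\'e recurrence, it is supported on the lines fixed pointwise by any given unipotent one-parameter subgroup. Such subgroups generate $\mathsf H$, which fixes no nonzero vector.

(b) Part (a) also applies to the dual representation. This is the hypothesis of Burger's criterion for relative property (T) \cite[Proposition 7]{Bur}.

(c) Proper proximality is a commensurability invariant \cite[Proposition 1.6]{BIP}, so we may replace $\Gamma$ by a torsion-free subgroup of finite index. By semisimplicity, it has no nontrivial solvable normal subgroup. Finitely generated subgroups of $\GL_n(\overline\Q)$ with this property are properly proximal \cite[Corollary 4.15]{BIP}. The spaces that witness this for $\Gamma$ take care of all ultrafilters on $H$ whose image on $\Gamma$ is free. Along any other free ultrafilter, $h=(g,\gamma)$ has $\gamma$ constant and $g\to\infty$. Let $K$ be the projective closure of the affine space $\R^n$. It has no $H$-invariant probability measure, by (a) and because $G$ acts on $\R^n$ by translations. For every probability measure $\eta$ on $\R^n$, the measures $h\eta$ converge to the point mass at the limiting direction of $g$. So $K$ with a Gaussian measure takes care of the remaining ultrafilters.

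(d) Let $\tau$ be a faithful extremal tracial state. Its restriction to $C^*(G)=C(\T^n)$ is a $\Gamma$-invariant measure $\nu$ of full support. It is ergodic, since invariant sets give central projections in the GNS factor. So $\nu$ is a finite average of $\Gamma$-translates of a measure $\nu_0$ that is invariant and ergodic for $\Gamma_0=\Gamma\cap\mathsf H$.

By \cite{BQ}, if a compactly supported probability measure on a real Lie group generates a subgroup whose adjoint image has connected semisimple Zariski closure without compact factors, then every ergodic stationary probability measure on a quotient by a lattice is homogeneous. Apply this to $\Gamma_0\subset\R^n\rtimes\SL_n(\R)$, viewing $\T^n$ as a fibre in the quotient by $\Z^n\rtimes\SL_n(\Z)$. We find that $\nu_0$ is the uniform measure on a finite union of translates of a subtorus. As $\nu$ has full support, it is Haar measure. The action of $\Gamma$ is essentially free for Haar measure. Hence $\tau(au_\gamma)=0$ for $a\in C(\T^n)$ and $\gamma\neq1$, and $\tau$ is the canonical trace.
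\end{proof}

\begin{definition}\label{def:spatial}
A \emph{corner isomorphism} from $\TT$ to $\TT'$ is an isomorphism $\Phi:\TT\to f\TT'f$, where $f\in\TT'$ is a full projection. It is \emph{spatial} if $\Phi(I)=fI'f$ and $\Phi$ extends to an isomorphism $\NN\to f\NN'f$, which we again denote by $\Phi$.
\end{definition}

\noindent We shall repeatedly use the standard fact that a full properly infinite projection in a $C^*$-algebra $J$ dominates every projection in $J\otimes\KK$ up to equivalence.

\begin{cor}\label{cor:spatial}
Let $P$ and $P'$ be toral systems such that $\TT$ and $\TT'$ are stably isomorphic. Then $k=k'$ and, after renumbering the faces, there is a corner isomorphism $\Phi$ with $\Phi(I)=fI'f$ and $\Phi(I_j)=fI'_jf$ for all $j$. If $P$ and $P'$ are semisimple, then $\Phi$ is spatial.
\end{cor}

\begin{proof}
A stable isomorphism sends the unit of $\TT$ to a full projection, which is equivalent to some $f\in\TT'$. This gives $\Phi$, and Proposition~\ref{prop:ideals} gives the claims about ideals.

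Suppose both systems are semisimple. As $\Phi(e)\in I'$, the functional $\Tr'\circ\Phi$ on $e\TT e=C^*_r(H)$ is a multiple of a faithful tracial state. This state is extremal, because $\Phi(e\TT e)=\Phi(e)I'\Phi(e)$ is weakly dense in the factor $\Phi(e)\NN'\Phi(e)$. By Lemma~\ref{lem:semisimple}(d) it is the canonical trace. So the restriction of $\Phi$ to $e\TT e$ extends to an isomorphism $e\NN e\to\Phi(e)\NN'\Phi(e)$. The matrix units of $I$ are mapped to matrix units whose diagonal sums strongly to $f$. We thus obtain an isomorphism $\NN\to f\NN'f$ that agrees with $\Phi$ on the weakly dense ideal $I$, and hence on $\TT$.
\end{proof}

\section{The boundary von Neumann algebra of a group endomorphism}\label{sec:boundary}

\noindent In this section $H$ is any countable group and $\theta$ is an injective endomorphism of $H$ with $2\leq N:=[H:\theta(H)]<\infty$. Let $S=H\rtimes_\theta\N$, let $L=S^{-1}S$ be the ascending HNN extension, and let $d:L\to\Z$ be the canonical homomorphism. A toral system of rank one is the case $\theta=\Ad p$, where $d(p)=1$, and then $N=|\det p|$.

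The set $Y=L/H$ is the vertex set of a tree in which each vertex $y$ has one predecessor, of degree $d(y)-1$, and $N$ successors. The set $T_{lH}=lS/H$ consists of $lH$ and its descendants. We define $T$, $\DD$, $\TT$, $e$, $I$, $\NN$ and spatial corner isomorphisms as before. Lemma~\ref{lem:picture} remains valid, with the same proof.

Let $\tX$ be the space of paths $x=(x_i)_{i\in\Z}$ in the tree with $d(x_i)=i$. Let $X_y$ be the compact open set of paths through $y$, and put $X=X_H$. The formula $\mu(X_y)=N^{-d(y)}$ defines a measure on $\tX$, which $l\in L$ scales by $N^{-d(l)}$. Put
\[
\tM=L^\infty(\tX,\mu)\rtimes L,\qquad M=1_X\tM1_X,\qquad \OO=1_X\bigl(C_0(\tX)\rtimes_rL\bigr)1_X.
\]
The algebra $\OO$ is the reduced boundary quotient of $\TT$, and it is weakly dense in $M$. Let $\varphi$ be the faithful normal state on $M$ given by $\varphi(\sum_l a_lu_l)=\int a_1\,d\mu$. The unitaries $u_h1_X$, $h\in H$, lie in its centraliser. So conjugation by them defines a unitary representation of $H$ on $L^2(M,\varphi)$.

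\begin{definition}
The pair $(H,\theta)$ has \emph{spectral gap} if this representation has no almost invariant vectors in $L^2(M,\varphi)\ominus\C1$.
\end{definition}

\noindent The first lemma provides a boundary value map and a Poisson transform.

\begin{lemma}\label{lem:poisson}
There are ucp maps $\beta:\NN\to M$ and $\Pi:M\to\NN$ such that $q:=\beta|_\TT$ is a $*$-homomorphism onto $\OO$ that vanishes on $I$, $q(V_s)=u_s1_X$ for $s\in S$, and
\[
\Pi(q(x))-x\in I\quad\text{for all }x\in\TT.
\]
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\omega$ on $\N$. Define ucp maps $\beta:\ell^\infty(Y)\to L^\infty(\tX)$ and $\pi:L^\infty(\tX)\to\ell^\infty(Y)$ by
\[
\beta(b)=\lim_{m\to\omega}\Bigl(x\mapsto\frac1m\sum_{i=1}^mb(x_i)\Bigr),\qquad
\pi(a)(y)=\frac1{\mu(X_y)}\int_{X_y}a\,d\mu,
\]
where the limit is weak$^*$. Both maps are $L$-equivariant. In the regular picture, a von Neumann crossed product consists of the bounded matrices $(r^{-1}\cdot a_{rs^{-1}})_{r,s\in L}$. Applying an equivariant ucp map to each entry therefore gives a ucp map between crossed products, even if the map is not normal. We extend $\beta$ and $\pi$ in this way.

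We have $\beta(1_{T_y})=1_{X_y}$ and $\beta(c_0(Y))=0$. So $\beta$ restricts to a $*$-homomorphism of $\DD\rtimes_rL$ onto $C_0(\tX)\rtimes_rL$, and it maps $\NN$ to $M$. Put $\Pi(x)=1_T\pi(x)1_T$ for $x\in M$. The function $\pi(1_{X_y})-1_{T_y}$ is supported on the proper ancestors of $y$. Only finitely many of these lie in $T$, and none do if $y=H$. Hence $\Pi$ is unital, and $\Pi(q(x))-x\in I$ for the elements $x=1_{T_y}u_l$ that span a dense subspace of $\TT$.
\end{proof}

\noindent We shall twice use the following standard consequence of Day's convexity argument and the Powers--St\o rmer inequality. Let $\RR$ be a von Neumann algebra in standard form, $U$ a unitary representation of $H$ in $\RR$, and $\psi$ a positive functional on $\RR$, not necessarily normal, that is invariant under all $\Ad U_h$. Then there is a bounded net $(\zeta_i)$ in $L^2(\RR)_+$ with
\begin{equation}\label{eq:day}
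\|U_h\zeta_iU_h^*-\zeta_i\|\to0\quad\text{and}\quad\langle x\zeta_i,\zeta_i\rangle\to\psi(x)\qquad(h\in H,\ x\in\RR).
\end{equation}

\begin{lemma}\label{lem:rigid}
Suppose $(H,\theta)$ has spectral gap, and let $f\in\OO$ be a full projection. The only ucp map $\Theta:fMf\to fMf$ that fixes $f\OO f$ pointwise is the identity.
\end{lemma}

\begin{proof}
First let $f=1$. As $\OO$ lies in the multiplicative domain of $\Theta$, the state $\varphi\circ\Theta$ is invariant under conjugation by $H$. Choose $(\zeta_i)$ for this state as in \eqref{eq:day}. By spectral gap, the distance from $\zeta_i$ to $\C1$ tends to zero. Hence $\varphi\circ\Theta=\varphi$. By the Schwarz inequality, $\Theta$ is then a contraction on $L^2(M,\varphi)$. It fixes the dense subspace $\OO$, so $\Theta=\id$.

In general, choose an isometry $z\in\OO$ with $zz^*\leq f$. By the first case, $z^*\Theta(zxz^*)z=x$ for all $x\in M$. For $x\in fMf$ the left-hand side is $\Theta(x)$, because $zf\in f\OO f$.
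\end{proof}

\noindent The following is the main result of this section.

\begin{thm}\label{thm:boundary}
Suppose $(H,\theta)$ and $(H',\theta')$ have spectral gap. Let $\Phi:\TT\to f\TT'f$ be a spatial corner isomorphism and put $\bar f=q'(f)$. Then there is an isomorphism of von Neumann algebras $\Psi:M\to\bar fM'\bar f$ with $\Psi\circ q=q'\circ\Phi$.
\end{thm}

\begin{proof}
Define completely positive maps $\Psi:M\to\bar fM'\bar f$ and $\Psi':\bar fM'\bar f\to M$ by
\[
\Psi(x)=\beta'\bigl(\Phi(\Pi(x))\bigr),\qquad
\Psi'(y)=\beta\bigl(\Phi^{-1}(f\,\Pi'(y)f)\bigr).
\]
Since $\Phi(I)=fI'f$, Lemma~\ref{lem:poisson} gives $\Psi(q(x))=q'(\Phi(x))$ and $\Psi'(q'(\Phi(x)))=q(x)$ for $x\in\TT$. So both maps are unital, $\Psi'\circ\Psi$ fixes $\OO$, and $\Psi\circ\Psi'$ fixes $\bar f\OO'\bar f$. By Lemma~\ref{lem:rigid} the two maps are mutually inverse. A ucp map with a ucp inverse is a $*$-isomorphism.
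\end{proof}

\section{Boundary factors of toral systems}\label{sec:factors}

\noindent Throughout this section $P$ is a semisimple toral system of rank one, and $p\in P$ has degree one. By (T3), $\tG$ embeds in its completion with respect to the subgroups $G_i=p^iG$. This completion is $\tX$, the measure $\mu$ is Haar measure, and $L$ acts by affine maps. We write $X_i=p^iX$ for the closure of $G_i$.

The action of $\tG$ on $\tX$ is ergodic. The action of $L$ is essentially free. Indeed, if $(g,\lambda)$ fixes a set of positive measure, then the kernel of $\lambda-1$ on $\tX$ is open. It then contains some $G_i$, so $\lambda=1$ and $g=0$. Consequently $\tM_0:=L^\infty(\tX)\rtimes L_0$ is a II$_\infty$ factor, and
\[
1_X\tM_01_X=L^\infty(X)\rtimes H.
\]
Conjugation by $u_p$ scales the trace of $\tM_0$ by $1/N$. So $\tM=\tM_0\rtimes\Z$ is a factor of type III$_{1/N}$, and the dual weight is a generalised trace with centraliser $\tM_0$, see \cite[\S4]{Con}.

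\begin{lemma}\label{lem:gap}
The pair $(H,\Ad p)$ has spectral gap.
\end{lemma}

\begin{proof}
Fourier coefficients embed $L^2(M,\varphi)\ominus\C1$ equivariantly into
\[
\bigl(L^2(X)\ominus\C1\bigr)\oplus\bigl(L^2(X)\otimes\ell^2(L\setminus\tG)\bigr)\oplus\bigl(L^2(X)\otimes\ell^2(\tG\setminus\{0\})\bigr),
\]
where $H$ acts on $L$ by conjugation. The group $G$ is ergodic on $X$ and has only infinite orbits on $L\setminus\tG$. So the first two summands have no nonzero $G$-invariant vectors, and by relative property (T) they have no almost invariant vectors. Almost invariant vectors in the third summand would give a $\Gamma$-invariant mean on $\tG\setminus\{0\}$. Its image in projective space would contradict Lemma~\ref{lem:semisimple}(a).
\end{proof}

\noindent We need two elementary properties of the profinite action of $H$ on $X$. Let $Q_i$ be the projection of $L^2(X)$ onto the functions that are constant on cosets of $X_i$. Its rank is $N^i$, and $\|aQ_i\|_{\mathrm{HS}}=N^{i/2}\|a\|_2$ for $a\in L^\infty(X)$. It commutes with the Koopman unitaries $k_h$, $h\in H$, and for large $i$ with any given locally constant function. Approximation in $\|\cdot\|_2$ gives the first property:
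\begin{equation}\label{eq:folner}
N^{-i/2}\|[x,Q_i]\|_{\mathrm{HS}}\to0
\end{equation}
whenever $x=k_ha$ with $a\in L^\infty(X)$, or $x=\sum_hk_h1_{E_h}$ implements a partial bijection of $X$.

The second property is a case of \cite[Corollary 1.5]{Ioa}:
\begin{enumerate}
\item[(LC)] A measurable $G_i$-equivariant map from $X_i$ to a countable $G_i$-set is essentially constant on $X_m$ for large $m$.
\end{enumerate}
Indeed, by ergodicity there are only finitely many level sets of positive measure. They are invariant under a finite index subgroup of $G_i$, and hence under its closure, which is open.

\begin{prop}\label{prop:cocycle}
Let $\Delta$ be a countable group or $\T$. Every measurable cocycle $c:L\times\tX\to\Delta$ is cohomologous to a homomorphism.
\end{prop}

\begin{proof}
We first replace $c$ by a cohomologous cocycle such that, for some $i\geq0$ and some homomorphism $\rho:G_i\to\Delta$,
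\begin{equation}\label{eq:localhom}
c(g,x)=\rho(g)\qquad(g\in G_i,\ \text{a.e. }x\in X_i).
\end{equation}
Ioana's theorem \cite[Theorem B]{Ioa} concerns free profinite actions of a group having an infinite normal subgroup with relative property (T) which acts ergodically and has finitely generated quotient. It states that every cocycle with countable target is cohomologous to one that factors through a finite quotient of the action. Applied to $H\curvearrowright X$, it gives \eqref{eq:localhom} for countable $\Delta$.

For $\Delta=\T$, consider the representation $\sigma_h=k_hc(h,\cdot)$ of $H$ on $L^2(X)$. By \eqref{eq:folner}, conjugation by $\sigma$ on Hilbert--Schmidt operators has almost invariant vectors. By relative property (T), a nonzero compact operator commutes with $\sigma(G)$. Since $G$ is abelian, $\sigma(G)$ has a joint eigenvector. Its modulus is constant by ergodicity, and using it as a transfer function gives \eqref{eq:localhom} with $i=0$.

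Now let $\lambda\in P$. The cocycle identity and \eqref{eq:localhom} give
\[
c(\lambda,x+g)=\rho(\lambda g)\,c(\lambda,x)\,\rho(g)^{-1}\qquad(g\in G_i,\ \text{a.e. }x\in X_i).
\]
It follows that $c(\lambda,\cdot)$ is essentially constant on $X_m$ for large $m$. For countable $\Delta$ this is (LC). For $\Delta=\T$ it holds because an eigenfunction for $G_i$ is a multiple of a continuous character of $X_i$. Choose $m\geq i$ that works for $p$ and for a finite generating set of $\Gamma$. Then $c(h,\cdot)$ is constant on $X_m$ for all $h\in G_m\rtimes\Gamma$, and $c(p,\cdot)$ has a constant value $a$ on $X_m$.

Put $b(x)=a^{-j}c(p^j,x)$ for any $j$ with $p^jx\in X_m$. This does not depend on $j$, and
\[
b(lx)\,c(l,x)\,b(x)^{-1}=a^{-j}\,c(p^jlp^{-j},p^jx)\,a^j\quad\text{for all large }j.
\]
For $l=p$ this equals $a$. For $l\in L_0$ we have $p^jlp^{-j}\in G_m\rtimes\Gamma$ when $j$ is large, so the value is again independent of $x$. As $p$ and $L_0$ generate $L$, the proof is complete.
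\end{proof}

\begin{thm}\label{thm:factors}
Let $P$ and $P'$ be semisimple toral systems of rank one, and let $\alpha:\tM\to\tM'$ be an isomorphism. Then there are a unitary $w\in\tM'$, a character $\chi$ of $L$ and an isomorphism $\delta:L\to L'$ with
\[
\alpha(u_l)=\chi(l)\,wu_{\delta(l)}w^*\qquad(l\in L).
\]
Moreover $n=n'$, $\delta(L_0)=L_0'$, and $\delta$ is given on $\tG$ by a matrix $A\in\GL_n(\Q)$ with $APA^{-1}=P'$.
\end{thm}

\begin{proof}
We may compose $\alpha$ with inner automorphisms. Comparing types gives $N=N'$. Any two generalised traces on a factor of type III$_{1/N}$ are proportional up to an inner automorphism \cite[Th\'eor\`eme 4.3.2]{Con}. So we may assume that $\alpha(\tM_0)=\tM_0'$. Composing with a power of $\Ad u_p$, we may assume that $\alpha$ multiplies the trace by a number that is at least $1$. After a further inner perturbation, $\alpha(1_E)=1_{X'}$ for a measurable set $E\subset X$. Then $\alpha(L^\infty(E))$ is a Cartan subalgebra of $L^\infty(X')\rtimes H'$.

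A Cartan subalgebra $D$ of a II$_1$ factor is \emph{weakly compact} \cite{OP} if the trace of $D$ extends to a state on $B(L^2(D))$ that is invariant under conjugation by the unitaries of $D$ and by the action of the normaliser. Take a cluster point of the states $N^{-i}\Tr(Q_i\,\cdot)$ on $B(L^2(X))$ and restrict it to $B(L^2(E))$. By \eqref{eq:folner}, its normalisation shows that $L^\infty(E)\subset1_E\tM_01_E$ is weakly compact. For a free ergodic probability measure preserving action of a properly proximal group, every weakly compact Cartan subalgebra of the crossed product is unitarily conjugate to the canonical one \cite[Theorem 1.4]{BIP}. By Lemma~\ref{lem:semisimple}(c), we may thus assume that $\alpha(L^\infty(E))=L^\infty(X')$. By ergodicity we can tile $\tX$ and $\tX'$ by copies of $E$ and $X'$ under the full pseudogroups, and so arrange that $\alpha(L^\infty(\tX))=L^\infty(\tX')$.

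By \cite{FM}, $\alpha$ is now given on $L^\infty(\tX)$ by a nonsingular orbit equivalence $F:\tX\to\tX'$. Define a cocycle $c$ with values in $L'$ by $F(lx)=c(l,x)F(x)$. By Proposition~\ref{prop:cocycle},
\[
c(l,x)=b(lx)^{-1}\delta(l)b(x)
\]
for a homomorphism $\delta:L\to L'$ and a measurable map $b:\tX\to L'$.

We claim that $\delta$ is injective. Otherwise its kernel contains some $0\neq g\in G$, as one sees by taking commutators with $\tG$. By Poincar\'e recurrence there is $m\geq1$ with $b(x+mg)=b(x)$ on a set of positive measure. On this set $F(x+mg)=F(x)$, which is impossible.

We claim that $\delta$ is surjective. The map $\tX'\to L'/\delta(L)$ given by $F(x)\mapsto b(x)^{-1}\delta(L)$ is $L'$-equivariant. By (LC) it is constant on some $X'_m$. Since $p'X'_m\subset X'_m$, its value there is fixed by $p'$. So the map is constant on $\bigcup_j(p')^{-j}X'_m=\tX'$, and $L'/\delta(L)$ is a point.

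It follows that $F_1(x)=b(x)F(x)$ is a bijection with $F_1(lx)=\delta(l)F_1(x)$. As $F_1F^{-1}$ lies in the full group of $L'$, we may assume that $F=F_1$. Then the unitaries $u_{\delta(l)}^*\alpha(u_l)$ lie in $L^\infty(\tX')$ and form a $\T$-valued cocycle. A second application of Proposition~\ref{prop:cocycle} gives $w$ and $\chi$.

Finally, $\tG$ is the largest abelian normal subgroup of $L$. Indeed, let $W$ be abelian and normal, and let $(g,\lambda)\in W$. Then $(\lambda-1)\tG\subset W$, and so $(\lambda-1)^2=0$. The image of $W$ in $\Lambda$ is therefore a unipotent normal subgroup of $\Gamma$, which is trivial by semisimplicity. Hence $\delta(\tG)=\tG'$. So $n=n'$, and $\delta$ is given on $\tG$ by some $A\in\GL_n(\Q)$ with $A\Lambda A^{-1}=\Lambda'$. Within $\Lambda$, the sets $P$ and $\Gamma$ are defined by $|\det|\geq1$ and $|\det|=1$. The remaining claims follow.
\end{proof}

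\section{The rigidity theorem for toral systems}\label{sec:proof}

\noindent The last two sections yield a rational conjugacy for each face. To see that these conjugacies are integral and compatible with each other, we transport them to the ideal $I$, which is common to all faces.

Let $P$ and $P'$ be semisimple toral systems and let $\Phi:\TT\to f\TT'f$ be a spatial corner isomorphism. Put
\[
a_h=\Phi(V_he)\quad(h\in H),\qquad b_h=V_he'\quad(h\in H').
\]
These are the canonical unitaries of $\Phi(e)\NN'\Phi(e)\cong W^*(H)$ and of $e'\NN'e'\cong W^*(H')$.

\begin{definition}
Suppose $n=n'$. For $A\in\GL_n(\Q)$ put $G_A=G\cap A^{-1}G$, and for a character $\chi$ of $G_A$ put
\[
\EE(A,\chi)=\{\xi\in\Phi(e)\NN'e'\mid a_g\xi=\chi(g)\,\xi b_{Ag}\text{ for all }g\in G_A\}.
\]
We call $A$ a \emph{link} for $\Phi$ if $\EE(A,\chi)\neq0$ for some $\chi$.
\end{definition}

\begin{prop}\label{prop:existence}
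If $P$ and $P'$ have rank one, then $n=n'$ and $\Phi$ has a link $A$ with $APA^{-1}=P'$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:gap} and Theorem~\ref{thm:boundary} give an isomorphism $\Psi:1_X\tM1_X\to\bar f\tM'\bar f$. The factors $\tM$ and $\tM'$ are of type III, so $1_X\sim1-1_X$ and $\bar f\sim1-\bar f$. Hence $\Psi$ extends to an isomorphism $\alpha:\tM\to\tM'$. Let $w$, $\chi$ and $\delta$ be as in Theorem~\ref{thm:factors}. We replace $w$ by $wu_{p'}^{-j}$ and $\delta$ by $\Ad(p')^j\circ\delta$, for a large $j$. Since $H$ is finitely generated and the sets $(p')^{-j}X'$ exhaust $\tX'$, this ensures that $\delta(H)\subset H'$ and that $v:=\bar fw1_{X'}\in\bar fM'$ is nonzero. Then
\begin{equation}\label{eq:intertwiner}
q'(\Phi(V_h))\,v=\chi(h)\,v\,q'(V_{\delta(h)})\qquad(h\in H).
\end{equation}
Let $A_0$ be the matrix of $\delta$ on $\tG$, so that $A_0PA_0^{-1}=P'$.

Let $\RR$ be the corner of $M_2(\NN')$ given by $\diag(f,1)$. Put
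\[
U_h=\diag\bigl(\overline{\chi(h)}\Phi(V_h),V_{\delta(h)}\bigr),\qquad
\psi(x)=\varphi'\Bigl(\begin{pmatrix}v^*&1\end{pmatrix}\beta'(x)\begin{pmatrix}v\\1\end{pmatrix}\Bigr),
\]
where $\beta'$ is applied to each entry of $x\in\RR$. As $\TT'$ lies in the multiplicative domain of $\beta'$, equation \eqref{eq:intertwiner} shows that $\psi$ is invariant under $\Ad U_h$. On the upper right corner, $\psi$ is the functional $x\mapsto\varphi'(v^*\beta'(x))$. This is nonzero, because $\beta'(f\TT')$ is weakly dense in $\bar fM'$.

Choose $\zeta_i\in L^2(\RR,\Tr)_+$ as in \eqref{eq:day}. If the off-diagonal entries of $\zeta_i$ tended to zero, then $\psi$ would vanish on the upper right corner. So they do not, and the representation
\[
h\cdot\eta=\overline{\chi(h)}\,\Phi(V_h)\,\eta\,V_{\delta(h)}^*
\]
of $H$ on $fL^2(\NN')$ has almost invariant vectors. By relative property (T) it has a nonzero $G$-invariant vector. The polar part of this vector is an element $0\neq\eta\in f\NN'$ with
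\[
\Phi(V_g)\eta=\chi(g)\,\eta V_{A_0g}\qquad(g\in G).
\]

The projections $V_seV_s^*$ have supremum $1$, and likewise in $\NN'$. So there are $s\in S$ and $t\in S'$ with $\xi:=\Phi(eV_s^*)\,\eta\,V_te'\neq0$. Let $r\in P$ and $r'\in P'$ be the linear parts of $s$ and $t$, and put $A=(r')^{-1}A_0r$. For $g\in G_A$ we have $V_gV_s^*=V_s^*V_{rg}$ and $V_{A_0rg}V_t=V_tV_{Ag}$. Hence $a_g\xi=\chi(rg)\,\xi b_{Ag}$, and $A$ is a link. Since $P$ and $P'$ are normalised by $r$ and $r'$, we have $APA^{-1}=P'$.
\end{proof}

\begin{prop}\label{prop:integral}
Suppose $P$ and $P'$ have any rank, $n=n'$, and $A$ is a link for $\Phi$ with $A\Gamma A^{-1}=\Gamma'$. Then $A\in\GL_n(\Z)$, and every link for $\Phi$ lies in $\Gamma'A$.
\end{prop}

\begin{proof}
We start with an observation. Suppose $0\neq x\in W^*(H)$ satisfies $u_gx=\chi(g)xu_{Cg}$ for all $g$ in a finite index subgroup of $G$, where $C\in\GL_n(\Q)$ and $\chi$ is a character of that subgroup. The modulus of the Fourier coefficients of $x$ is invariant under the maps $(g_1,\gamma)\mapsto(g_1+g-\gamma Cg,\gamma)$. Their orbits are infinite unless $\gamma C=1$. Therefore
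\begin{equation}\label{eq:fourier}
C\in\Gamma,\qquad\chi=1,\qquad x\in W^*(G)u_{C^{-1}}.
\end{equation}
The same holds for $H'$.

Let $D$ and $D'$ be the abelian von Neumann algebras generated by the $a_g$ and by the $b_g$, $g\in G$. Each $\EE(A,\chi)$ is a weakly closed $D$-$D'$-bimodule. For $\xi\in\EE(A,\chi)$ and $\eta\in\EE(A,\chi_1)$, \eqref{eq:fourier} shows that $\xi\eta^*\in D$ and $\xi^*\eta\in D'$, and that both products vanish unless $\chi=\chi_1$. Let $z_\chi\in D$ and $z'_\chi\in D'$ be the suprema of the left and of the right supports of the elements of $\EE(A,\chi)$. The projections $z_\chi$ are then pairwise orthogonal.

Fix $\chi$ with $z_\chi\neq0$. For $\gamma\in\Gamma$ write $\gamma'=A\gamma A^{-1}$. The group $G_A$ is $\Gamma$-invariant, and $\xi\mapsto a_\gamma\xi b_{\gamma'}^*$ maps $\EE(A,\chi)$ onto $\EE(A,\chi\circ\gamma^{-1})$. So all the $z_{\chi\circ\gamma^{-1}}$ have the same trace, and the stabiliser $\Gamma_1$ of $\chi$ has finite index in $\Gamma$. The ergodicity in Lemma~\ref{lem:semisimple}(a) now gives $z_\chi=\Phi(e)$ and $z_\chi'=e'$.

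The space $\EE(A,\chi)$ is closed under taking polar parts. If $\xi_1^*\xi_2=0$ for two of its elements, then $\xi_1\xi_2^*\in D$ has square zero and so vanishes. Thus orthogonal left supports entail orthogonal right supports. Summing a maximal family of partial isometries with orthogonal left supports, we get $\xi\in\EE(A,\chi)$ with $\xi\xi^*=\Phi(e)$. Then $\EE(A,\chi)=\xi D'$, so $\xi^*\xi=z'_\chi=e'$.

Now $\kappa(x)=\xi^*x\xi$ defines an isomorphism $D\to D'$ with $\kappa(a_g)=\chi(g)b_{Ag}$ for $g\in G_A$. For $\gamma\in\Gamma_1$, the element $a_\gamma\xi b_{\gamma'}^*$ differs from $\xi$ by a unitary of $D$. Hence $\kappa(a_{\gamma g})=b_{\gamma'}\kappa(a_g)b_{\gamma'}^*$ for $g\in G$. Regard $D'$ as a subalgebra of $W^*(G+AG)$, on which $\Gamma'$ acts, and denote the canonical unitaries there again by $b_g$. The unitaries
\[
c_g=\kappa(a_g)\,b_{Ag}^*\qquad(g\in G)
\]
form a representation of $G$ that is scalar on $G_A$, so they span a finite-dimensional space. They are permuted by $A\Gamma_1A^{-1}$. A finite-dimensional invariant subspace of $\ell^2(G+AG)$ is supported on finite orbits, and the only finite orbit is $\{0\}$. So every $c_g$ is a scalar. Therefore $W^*(G)=\kappa(D)=W^*(AG)$, which means that $AG=G$.

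Finally let $0\neq\eta\in\EE(A_1,\chi_1)$. Then $\xi^*\eta\in W^*(H')$ is nonzero, and \eqref{eq:fourier} applies to it with $C=A_1A^{-1}$. Hence $A_1\in\Gamma'A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b), and let $\Phi$ be as in Corollary~\ref{cor:spatial}. The ideal $I$ is nuclear exactly when $\Gamma$ is amenable. This holds for $n=1$, and fails for semisimple systems by Lemma~\ref{lem:semisimple}(a). So the two systems are both semisimple or both one-dimensional.

Suppose they are semisimple, so that $\Phi$ is spatial. Fix $j$. The projections $\Phi(e_j)$ and $e_j'$ are full in $I'_j$, and $e'_j$ is properly infinite. So there is $z\in I'_j$ with $z^*z=\Phi(e_j)$ and $zz^*\leq e'_j$. Then $x\mapsto z\Phi(x)z^*$ is a spatial corner isomorphism from $\TT_j$ to $\TT'_j$. By Proposition~\ref{prop:existence}, $n=n'$ and this map has a link $A_j$ with $A_jP_jA_j^{-1}=P'_j$. In particular $A_j\Gamma A_j^{-1}=\Gamma'$. Multiplication on the left by $z^*$ shows that $A_j$ is also a link for $\Phi$. By Proposition~\ref{prop:integral}, $A_1\in\GL_n(\Z)$ and $A_j\in\Gamma'A_1$ for all $j$. Hence $A_1P_jA_1^{-1}=P'_j$ for all $j$, and $A_1PA_1^{-1}=P'$.

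Now suppose $n=n'=1$. Here a computation in the style of \cite{Cun,Li} suffices. The group $\Gamma$ is $\{1\}$ or $\{\pm1\}$, and $K_1(I)$ is $\Z$ or $0$ accordingly. So $\Gamma=\Gamma'$. It remains to recover $P_j$ from the cokernel $C_*$ of $K_*(I)\to K_*(I_j)$.

Let $p\in P_j$ have degree $\varepsilon_j$. By \cite[Theorem 5.3]{BLS}, the map $u_h\mapsto V_h$ identifies $K_*(C^*(H))$ with $K_*(\TT_j)=K_*(I_j)$. Put $s_c=(c,p)$ for $0\leq c<|p|$, and let $\phi:C^*(H)\to M_{|p|}(C^*(H))$ be given by $\phi(V_h)=(V_{s_c}^*V_hV_{s_{c'}})_{c,c'}$. The decomposition $1=e+\sum_cV_{s_c}V_{s_c}^*$ in $\TT_j$ shows that $C_*$ is the cokernel of $1-\phi_*$ on $K_*(C^*(H))$.

If $\Gamma=\{1\}$, then $\phi_*$ is multiplication by $|p|$ on $K_0=\Z$ and by the sign of $p$ on $K_1=\Z$. So $C_0=\Z/(|p|-1)$, while $C_1=\Z$ for $p>0$ and $C_1=\Z/2$ for $p<0$. This determines $p$.

If $\Gamma=\{\pm1\}$, we may take $p>0$. The group $K_0(C^*(H))$ has basis $[1],y_0,y_1$, where $y_m$ is the class of $(1+u)/2$ for the reflection $u:x\mapsto m-x$. This class depends only on the parity of $m$. The reflection permutes the residues modulo $p$. Each transposition contributes $[1]$ to $\phi_*(y_m)$, and each fixed residue $c$ contributes $y_{(m-2c)/p}$. Also $\phi_*[1]=p[1]$. For odd $p$ we get $\phi_*(y_m)=y_m+\frac{p-1}2[1]$, so $C_0\cong\Z^2\oplus\Z/\frac{p-1}2$. For even $p$ we get $\phi_*(y_0)=y_0+y_1+\frac{p-2}2[1]$ and $\phi_*(y_1)=\frac p2[1]$, so $C_0\cong\Z\oplus\Z/(p-1)$. Again $p$ is determined. Thus $P_j=P_j'$ for all $j$, and $P=P'$.
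\end{proof}

\section{Examples}\label{sec:examples}

\noindent The simplest semisimple systems come from adjoining scalars to a matrix group, as in \cite{BL}.

\begin{example}
Let $n\geq2$ and let $\Gamma\subset\SL_n(\Z)$ be finitely generated and Zariski dense in $\SL_n$, in a symplectic group, or in an indefinite special orthogonal group with $n\geq3$. Let $m_1,\dots,m_k\geq2$ be pairwise coprime integers. Then $\Gamma$ and the scalars $m_j$ generate a semisimple toral system $P$. By Theorem~\ref{thm:main}, $C^*_r(\Z^n\rtimes P)$ determines $n$, the set $\{m_1,\dots,m_k\}$, and the conjugacy class of $\Gamma$ in $\GL_n(\Z)$. For instance, two Zariski dense free subgroups of $\SL_3(\Z)$ give different algebras unless they are conjugate over $\Z$.
\end{example}

\noindent Since we have not required $\Gamma$ to act irreducibly, every exact toral endomorphism gives rise to a semisimple system.

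\begin{example}
Let $a\in M_m(\Z)$ be nonsingular with $\bigcap_ia^i\Z^m=\{0\}$. The matrices $a^i\otimes\gamma$, where $i\geq0$ and $\gamma\in\SL_3(\Z)$, form a semisimple toral system $P_a$ on $\Z^m\otimes\Z^3$. The algebras of $P_a$ and $P_b$ are isomorphic if and only if $a$ and $b$ are conjugate over $\Z$.

Indeed, suppose $A\in\GL_{3m}(\Z)$ conjugates $P_a$ to $P_b$. Then $A$ normalises the ring $1\otimes M_3(\Z)$ spanned by the units. All automorphisms of $M_3(\Z)$ are inner, so $A=A_0\otimes C$ with $A_0\in\GL_m(\Z)$. Now $A_0aA_0^{-1}\otimes1=b\otimes\gamma$ for some $\gamma\in\SL_3(\Z)$, which forces $\gamma=1$.
\end{example}

\begin{example}
Let $R$ be the ring of integers of a number field, and let $P$ be generated by $\SL_2(R)$ and the scalar $2$, acting on $R^2$. This is a semisimple toral system, and $R$ is the commutant of its unit group in the endomorphism ring of the abelian group $R^2$. So $C^*_r(R^2\rtimes P)$ determines the field. This contrasts with the result of \cite{LL} on ring $C^*$-algebras.
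\end{example}

\begin{example}
Finitely many pairwise coprime integers of absolute value at least $2$, with or without $-1$, generate a one-dimensional toral system. In \cite[Example 8.12]{BLS} it is asked whether the monoids generated by
\[
\{2,3\},\qquad\{-2,3\},\qquad\{2,-3\},\qquad\{-2,-3\}
\]
give different algebras $\mathcal A[\Z,P,\cdot]$. As noted there, these algebras coincide with the reduced semigroup $C^*$-algebras. By Theorem~\ref{thm:main}, no two of them are stably isomorphic.
\end{example}

\begin{remark}
For semisimple systems the group $H$ is not amenable, so the full algebra $\mathcal A[G,P,\theta]$ differs from the reduced one, and our theorem concerns only the latter. The proof starts from the trace on $I$. It therefore does not apply to the boundary quotients, or to monoids of infinite rank such as $\SL_n(\Z)\times\N^\times$. We do not know whether the $C^*$-algebras are rigid in these three situations.
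\end{remark}

\end{document}
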